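\documentclass[11pt]{amsart}

\usepackage{amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Certainty equivalence without exploration]%
{Almost sure optimality of the certainty equivalent LQ regulator for plants with more states than inputs}
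\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the linear-quadratic regulator based on recursive least squares learns the plant without any exploration. Both system matrices are unknown, the noise is Gaussian, and at each time one applies the Riccati gain of the preceding estimate. This scheme has a manifold of equilibria at which a wrong estimate reproduces the observed closed loop, and it has long been expected to get stuck there. We show that it does not, if there are more states than inputs: for Lebesgue almost every plant, almost surely, the estimates converge to the true matrices and the average cost converges to the optimal one. In all dimensions we show that the limit of the estimates is stabilizable and that the average cost stays finite.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the control of a linear system with quadratic cost in the situation where neither of the two system matrices is known and the controller treats its least squares estimate as if it were the truth.

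This rule is called certainty equivalence, or greedy control. It is the simplest recipe of adaptive control and a basic test case for reinforcement learning with continuous states. It underlies the self-tuning regulator of \AA str\"om and Wittenmark \cite{AW73}, whose optimality for the minimum variance cost was proved by Guo and Chen \cite{GC91}. Once the input is penalised, one meets the \emph{closed-loop identification problem} of Borkar and Varaiya \cite{BV79}. Under a fixed feedback $u=Kx$ the data only reveal $A+BK$, so a wrong estimate may produce a gain under which it is never contradicted. Such estimates form a continuum and as a rule give suboptimal gains \cite{LKS85,Pol86}. With a finite parameter set they can be reached with positive probability \cite{Kum83}. For recursive least squares, Kumar \cite{Kum90} proved that the estimates converge for almost every plant and identify the closed loop. This leaves open whether the limit is correct.

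The accepted view has been that it is not. Accordingly, the schemes known to be optimal when both matrices are unknown alter the greedy rule: they add noise to the input infinitely often \cite{CG87,Guo96,MTR19,SF20,WJ21}, randomise the estimate, or bias it towards low cost \cite{CK98,AS11}. Greedy rules are known to succeed where the obstruction is absent, for instance if one of the two matrices is given \cite{CCK20}, or in episodic problems whose optimal gain varies in time \cite{BGHZ22}. A second classical difficulty is that the estimates might approach a pair that cannot be stabilized. It is usually assumed away or removed by modifying the estimates, see \cite{Guo96}. To our knowledge, the behaviour of the unmodified rule has not been decided for plants with more than one state.

We now describe the dynamical system. Let $n,m\in\N$ and let $\Theta_*=(A_*,B_*)\in\R^{n\times(n+m)}$ be the \emph{plant}. The states $x_t\in\R^n$ and inputs $u_t\in\R^m$ satisfy
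\begin{align}\label{eq:plant}
x_{t+1}=\Theta_*\varphi_t+w_{t+1},\qquad \varphi_t=\begin{pmatrix}x_t\\u_t\end{pmatrix},
\end{align}
and the performance is measured by
$$
\cJ_T=\frac1T\sum_{t=0}^{T-1}\bigl(x_t^\top Qx_t+u_t^\top Ru_t\bigr),
$$
where
\begin{enumerate}
\item[(0)] $x_0\in\R^n$ is deterministic,
\item[(I)] $(w_t)$ are independent centered Gaussian vectors with a common positive definite covariance $\Sigma$, the \emph{noise},
\item[(II)] $Q$ and $R$ are positive definite matrices, the \emph{cost weights}.
\end{enumerate}
We write $K(\Theta)$ for the Riccati gain of a pair $\Theta$, recalled in Section~\ref{sec:theorems}. The \emph{certainty equivalent regulator} is given by
\begin{align}\label{eq:LS}
P_t^{-1}=P_0^{-1}+\sum_{s<t}\varphi_s\varphi_s^\top,\quad
\Theta_t=\Bigl(\Theta_0P_0^{-1}+\sum_{s<t}x_{s+1}\varphi_s^\top\Bigr)P_t,\quad
u_t=K(\Theta_{t-\ell})\,x_t,
\end{align}
where
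\begin{enumerate}
\item[(III)] $\Theta_0=(A_0,B_0)$ is the \emph{initial guess}, $\Theta_{-1}=\Theta_0$, and $P_0$ is positive definite,
\item[(IV)] $\ell\in\{0,1\}$ is the \emph{lag}. For $\ell=1$ the gain used at time $t$ is computed before $x_t$ arrives, as for instance in \cite{WJ21}.
\end{enumerate}

The article is concerned with two questions.
\begin{itemize}
\item Do the estimates converge to a pair that can be stabilized?
\item If so, can this pair differ from the plant?
\end{itemize}
For $\ell=1$ and almost every plant, the first answer is yes. If in addition $n>m$, the second answer is no, so that almost surely
$$
\Theta_t\to\Theta_*\text{ \ and \ }\cJ_T\to\text{the optimal cost of the known plant}.
$$
This covers all single-input plants of order at least two. It does not conflict with the negative results above, which concern finite parameter sets, or describe the equilibria without showing that least squares reaches them.

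The setting resembles that in the work of Dereich and Kassing \cite{DK19} on stochastic gradient descent near a manifold of equilibria. They argue on the event of convergence to the manifold and split the motion into a normal and a tangential part. The state is compared with a base point that moves along, not with its limit, which makes the errors of the linearisation of higher order in the normal coordinate. Like them, we argue on the event of convergence and use a normal coordinate for the pair $(\Theta_t,P_t)$, though none of their theorems applies to it. The pair is at rest on the manifold
\begin{align}\label{eq:manifold}
\bigl\{(\Theta,P): P\,\Phi(\Theta)=0\bigr\},\qquad \Phi(\Theta)=\begin{pmatrix}I_n\\K(\Theta)\end{pmatrix},
\end{align}
and the feared limits are its points with $P\neq0$. The matrix $P\Phi(\Theta)$ is a normal coordinate.

Here we show that the manifold is \emph{not} attracting. Near a point with $P\ne0$, a suitable linear image $W_t$ of the normal coordinate is a martingale up to summable quadratic errors, and its increments are comparable to its size. For $n\geq2$ an algebraic property of the Riccati equation prevents $|W_t|$ from falling below $c/t$. A convexity argument shows that these properties are compatible only if $\sum1/t<\infty$.

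The results are formulated in Section~\ref{sec:theorems}. Section~\ref{sec:geometry} constructs the coordinate $W$, and Section~\ref{sec:mart} contains the convexity argument. In Section~\ref{sec:limit} we exclude degenerate limits. Section~\ref{sec:proof} assembles the proofs, and Section~\ref{sec:appendix} supplies two auxiliary lemmas.

Throughout, $|\cdot|$ is the Euclidean norm of vectors and the Hilbert-Schmidt norm of linear maps, and $\|\cdot\|$ is the operator norm. We write $P^{uu}$ for the lower right $m\times m$ block of $P$. Positive constants $c,C$ may change from line to line.

\section{The consistency theorem}\label{sec:theorems}

We first fix the terminology. Let $X=(I_n,0)\in\R^{n\times(n+m)}$.

\begin{defi}
A pair $\Theta=(A,B)$ is \emph{controllable} if $\Theta-\lambda X$ has rank $n$ for all $\lambda\in\C$, and \emph{stabilizable} if this holds for all $|\lambda|\geq1$. It is \emph{regular} if it is stabilizable, $A\neq0$ and $B$ is injective. We denote the open set of stabilizable pairs by $\cS$.
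\end{defi}

We use the following standard facts, see \cite{LR95}. For $\Theta\in\cS$ there is a unique pair consisting of a positive definite $\Pi=\Pi(\Theta)$ and a matrix $K=K(\Theta)$ such that $L=A+BK$ has spectral radius less than one and
\begin{align}\label{eq:riccati}
RK+B^\top\Pi L=0,\qquad \Pi=Q+K^\top RK+L^\top\Pi L.
\end{align}
Both depend smoothly on $\Theta\in\cS$, and $\tr(\Pi(\Theta)\Sigma)$ is the optimal long-run average cost for the known plant $\Theta$. We put $G=R+B^\top\Pi B$. For definiteness, $K(\Theta)=0$ if $\Theta\notin\cS$.

\begin{theorem}\label{thm:main}
Consider the system (\ref{eq:plant}), (\ref{eq:LS}) with lag $\ell=1$ under the following assumptions:
\begin{enumerate}
\item[(A.1)] \emph{Dimensions.} $n>m$.
\item[(A.2)] \emph{Initial guess.} $\Theta_0$ is controllable and $B_0$ is injective.
\end{enumerate}
Then for Lebesgue almost every $\Theta_*$ the following holds almost surely:
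\begin{enumerate}
\item \emph{Consistency.} $\Theta_t\to\Theta_*$ and $K(\Theta_t)\to K(\Theta_*)$.
\item \emph{Optimality.} $\cJ_T\to\tr(\Pi(\Theta_*)\Sigma)$.
\end{enumerate}
\end{theorem}

Under (A.1), almost every $\Theta_0$ satisfies (A.2). The guess need not be close to the plant, and its gain need not stabilize the plant. Theorem~\ref{thm:main} follows from the next result, which allows all dimensions and both lags.

\begin{theorem}\label{thm:general}
Consider the system (\ref{eq:plant}), (\ref{eq:LS}) with $\ell\in\{0,1\}$ and controllable $\Theta_0$. For Lebesgue almost every $\Theta_*$, almost surely, the limit $\Theta_\infty=(A_\infty,B_\infty)$ of $(\Theta_t)$ exists and has the following properties:
\begin{enumerate}
\item \emph{No wrong limits.} If $n\geq2$ and $\Theta_\infty$ is regular, then $\Theta_\infty=\Theta_*$.
\item \emph{Stabilizability.} If $\ell=1$, then $\Theta_\infty\in\cS$.
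\item \emph{Rank.} If $n>m$ and $B_0$ is injective, then $A_\infty\neq0$ and $B_\infty$ is injective.
\item \emph{Cost.} If $\Theta_\infty\in\cS$, then $\cJ_T\to\tr(\Pi(\Theta_\infty)\Sigma)$.
\end{enumerate}
\end{theorem}

The existence of the limit and statement (4) are essentially contained in \cite{Kum90}; we include the short proofs. The contribution of this article consists of (1) to (3).

\begin{rem}\label{rem:scope}
We list what is not proved.
\begin{enumerate}
\item For $\ell=0$, under (A.1) and (A.2), the conclusions of Theorem~\ref{thm:main} hold on the event $\{\Theta_\infty\in\cS\}$. We do not show that this event has full probability.
\item We do not decide consistency for $n\le m$. For $n=1$ Lemma~\ref{lem:commutator} below is false, as the estimate can then move in a direction that changes the estimated closed loop but not the gain. We expect wrong limits to occur in that case.
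\item The null set of plants stems from the Bayesian embedding of \cite{Ste77,Kum90} and may depend on the design parameters. For general regressors, least squares estimates can indeed diverge on such a set \cite{NR94}.
\item We obtain no rate. The proof suggests that the estimates move in rare bursts and converge very slowly, so the regret bounds of the modified schemes are not superseded.
\end{enumerate}
\end{rem}

\begin{rem}
Replacing $x_t$ by $\Sigma^{-1/2}x_t$, and transforming $\Theta_*$, $\Theta_0$, $P_0$ and $Q$ accordingly, preserves (\ref{eq:plant}), (\ref{eq:LS}), the cost and all assumptions. From now on we therefore take $\Sigma=I_n$.
\end{rem}

\section{Geometric preliminaries}\label{sec:geometry}

A least squares step changes $\Theta$ by a matrix of the form $\xi v^\top$. In this section we compute how the gain reacts and use the result to construct the normal coordinate. For $\Theta\in\cS$ and $\beta,s\in\R^n$ let
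$$
\Gamma_\beta(s)=\sum_{k\geq0}L^k\beta s^\top L^k+\sum_{k\geq0}(s^\top L^k\beta)\,L^{k+2}.
$$
This matrix is linear in $s$ and continuous in $(\Theta,\beta)$.

\begin{lemma}\label{lem:derivative}
Let $\Theta\in\cS$, $\xi\in\R^n$, $v\in\R^{n+m}$ and $a\in\R^m$. Let $b$ consist of the last $m$ coordinates of $v$, and put $s=\Phi(\Theta)^\top v$ and $\beta=BG^{-1}a$. Then
\begin{align}\label{eq:DK}
a^\top DK(\Theta)[\xi v^\top]=-\xi^\top\Pi\,\bigl((a^\top G^{-1}b)\,L+\Gamma_\beta(s)\bigr).
\end{align}
In particular, if $s=0$, then $DK(\Theta)[\xi v^\top]=-G^{-1}b\,\xi^\top\Pi L$.
\end{lemma}

The case $s=0$ is known; it drives the regret lower bound of \cite{SF20}.

\begin{proof}
We mark derivatives in the direction $\xi v^\top$ by a dot and put $\eta=\Pi\xi$. Then $\dot B=\xi b^\top$ and $\dot L=\xi s^\top+B\dot K$. When the second equation in (\ref{eq:riccati}) is differentiated, the terms containing $\dot K$ cancel by the first one. Hence $\dot\Pi=s\eta^\top L+L^\top\eta s^\top+L^\top\dot\Pi L$, that is,
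$$
\dot\Pi=\sum_{k\geq0}(L^\top)^k\bigl(s\eta^\top L+L^\top\eta s^\top\bigr)L^k.
$$
Differentiating the first equation gives
$$
-G\dot K=b\eta^\top L+B^\top\eta s^\top+B^\top\dot\Pi L.
$$
Multiplying from the left by $a^\top G^{-1}$ and inserting $\dot \Pi$ yields (\ref{eq:DK}).
\end{proof}

The next lemma says that the two terms in (\ref{eq:DK}) cannot cancel for all $s$.

\begin{lemma}\label{lem:commutator}
Let $n\geq2$, $\Theta\in\cS$ and $\beta\neq0$. Then $\Gamma_\beta(s)\notin\R L$ for some $s\in\R^n$.
\end{lemma}

\begin{proof}
Suppose the contrary and let $H(s)=\sum_kL^k\beta s^\top L^k$. The second series in $\Gamma_\beta(s)$ commutes with $L$. Hence so does $H(s)$, and so does $\beta s^\top=H(s)-LH(s)L$. Multiplying $L\beta s^\top=\beta s^\top L$ from the left by $\beta^\top$ gives $s^\top L=\lambda s^\top$ for all $s$, with $\lambda=\beta^\top L\beta/|\beta|^2$. Thus $L=\lambda I_n$. Then $H(s)=\beta s^\top/(1-\lambda^2)$ must be a multiple of $I_n$. For $s\neq0$ it has rank one, which contradicts $n\geq2$.
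\end{proof}

We write $Z=Z(\Theta,P)=P\Phi(\Theta)$, where $P$ ranges over the symmetric matrices.

\begin{prop}\label{prop:coordinate}
Let $n\geq2$, let $\bar\Theta$ be regular and let $\bar P$ be positive semidefinite with $\bar P^{uu}\neq0$. There exist
\begin{itemize}
\item an open ball $\cU$ around $(\bar\Theta,\bar P)$ on which $\Theta\in\cS$ and $K$ is Lipschitz,
\item linear maps $\Lambda=\Lambda(\Theta,P)$ from $\R^{n+m}$ to a Euclidean space, which are Lipschitz in $(\Theta,P)\in\cU$, and
\item a compactly supported $C^2$-function $F$ of $(\Theta,P)$ with $F=\Lambda Z$ on $\cU$,
\end{itemize}
such that for all $(\Theta,P)\in\cU$ with $P$ positive definite and all $v\in\R^{n+m}$
\begin{align}
|F(\Theta,P)|&\geq c\,\lambda_{\min}\bigl(\Phi(\Theta)^\top P\Phi(\Theta)\bigr),\label{eq:floor}\\
|\Lambda v|&\leq C\bigl(\nu(\Theta,P,v)+|Z|\,|v|\bigr).\label{eq:noise}
\end{align}
Here $\nu(\Theta,P,v)$ is the norm of the linear map $\xi\mapsto D_\Theta F(\Theta,P)[\xi v^\top]$.
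\end{prop}

\begin{proof}
1) \emph{Construction.} Let $M=G^{-1}P^{uu}$. At $(\bar\Theta,\bar P)$ this matrix is similar to a nonzero positive semidefinite matrix. Take a circle centered at its largest eigenvalue that leaves $0$ and all other eigenvalues outside, and let $E=E(\Theta,P)$ be the associated Riesz projection of $M$. Near $(\bar\Theta,\bar P)$ it is real and smooth, and it commutes with $M$. We choose the ball $\cU$ so small that on a neighbourhood of its closure $\Theta$ is regular, $ME+I_m-E$ is invertible, and $a:=E^\top a_0\neq0$ for some fixed $a_0\in\R^m$. Define $\Lambda v$ to be the linear map
$$
\Lambda v:\ \R^n\to\R^{m\times n},\quad\xi\mapsto E\,DK(\Theta)[\xi v^\top].
$$
We obtain $F$ by multiplying $\Lambda Z$ with a smooth cutoff function that equals one on $\cU$. Note that $L\neq0$ on $\overline{\cU}$, since $L=0$ would give $K=0$ by (\ref{eq:riccati}) and hence $A=0$.

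2) \emph{Proof of (\ref{eq:floor}).} Put $S=\Phi^\top P\Phi$ and $\beta=BG^{-1}a$. Then $\beta\neq0$, as $B$ is injective. For a unit vector $x$ we apply (\ref{eq:DK}) with $v=Zx$, so that $s=Sx$. Since $\Pi$ is invertible, we get
$$
|F|\geq c\,\dist\bigl(\Gamma_\beta(Sx),\R L\bigr).
$$
The image of the unit ball under $S$ contains the ball of radius $\lambda_{\min}(S)$. Therefore
$$
|F|\geq c\,\lambda_{\min}(S)\max_{|s|\leq1}\dist\bigl(\Gamma_\beta(s),\R L\bigr).
$$
The maximum is positive by Lemma~\ref{lem:commutator}. It is continuous on $\overline{\cU}$ because $L\neq0$, and thus bounded away from zero.

3) \emph{Proof of (\ref{eq:noise}).} Let $\kappa=DK(\Theta)[\xi v^\top]$, let $Z_u$ consist of the last $m$ rows of $Z$, and let
$J=\bigl(\begin{smallmatrix}-K^\top\\I_m\end{smallmatrix}\bigr)$.
Comparing blocks shows that
$$
D_\Theta Z[\xi v^\top]=P\begin{pmatrix}0\\\kappa\end{pmatrix}=JP^{uu}\kappa+\begin{pmatrix}Z_u^\top\kappa\\0\end{pmatrix}.
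$$
The product rule gives
$$
D_\Theta F[\xi v^\top]=\Lambda JP^{uu}\kappa+\cO(|Z|\,|\xi|\,|v|).
$$
Since $\Phi^\top J=0$, the last statement of Lemma~\ref{lem:derivative} identifies the first term as the bilinear map
$$
(x,\xi')\mapsto-EG^{-1}P^{uu}\kappa x\,\xi'^\top\Pi L=-ME\kappa x\,\xi'^\top\Pi L.
$$
Its norm is $|ME\kappa|\,|\Pi L|\geq c|E\kappa|=c|(\Lambda v)(\xi)|$. Letting $\xi$ run through an orthonormal basis proves (\ref{eq:noise}).
\end{proof}

\section{Martingale estimates}\label{sec:mart}

From here on we use the Bayesian embedding of \cite{Ste77,Kum90}. We draw $\Theta_*$ independently of the noise, with mean $\Theta_0$ and independent Gaussian rows of covariance $P_0$, and $\P$ denotes the joint law. The law of $\Theta_*$ is equivalent to Lebesgue measure. By Fubini's theorem it thus suffices to prove that the assertions of Theorem~\ref{thm:general} hold $\P$-almost surely.

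Let $\cF_t=\sigma(x_0,\dots,x_t)$. As $\varphi_s$ is $\cF_s$-measurable, the likelihood of the observations is proportional to $\exp(-\frac12\sum_{s<t}|x_{s+1}-\Theta_*\varphi_s|^2)$. Hence, given $\cF_t$, the matrix $\Theta_*$ has mean $\Theta_t$ and independent Gaussian rows of covariance $P_t$. Put
$$
\rho_t=(1+\varphi_t^\top P_t\varphi_t)^{1/2},\qquad g_t=\frac{P_t\varphi_t}{\rho_t},\qquad\xi_{t+1}=\frac{x_{t+1}-\Theta_t\varphi_t}{\rho_t}.
$$
Then $\xi_{t+1}$ is standard Gaussian and independent of $\cF_t$, and (\ref{eq:LS}) takes the form
\begin{align}\label{eq:recursion}
\Theta_{t+1}=\Theta_t+\xi_{t+1}g_t^\top,\qquad P_{t+1}=P_t-g_tg_t^\top.
\end{align}
In particular,
\begin{align}\label{eq:budget}
\sum_t|g_t|^2\leq\tr P_0.
\end{align}
So $(P_t)$ decreases to a limit $P_\infty$, and $(\Theta_t)$ is an $L^2$-bounded martingale with an almost sure limit $\Theta_\infty$.

Almost surely, all $\Theta_t$ are controllable. Indeed, by the Kalman rank criterion the uncontrollable pairs form the zero set of a polynomial $p$. If $p(\Theta_t)\neq0$, then $\xi\mapsto p(\Theta_t+\xi g_t^\top)$ is a nonzero polynomial and vanishes only on a null set.

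\begin{lemma}\label{lem:closedloop}
Almost surely, the following holds.
\begin{enumerate}
\item[(i)] $\Theta_*-\Theta_\infty$ vanishes on $\ker P_\infty$.
\item[(ii)] $P_\infty P_t^{-1}P_\infty\leq P_\infty$ for all $t$, and $\sum_t|P_\infty\varphi_t|^2<\infty$.
\item[(iii)] If $\Theta_\infty\in\cS$, then $\sum_{t<T}|x_t|^2=\cO(T)$, $\cJ_T\to\tr\Pi(\Theta_\infty)$ and $P_\infty\Phi(\Theta_\infty)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf (i):} Apply martingale convergence to the conditional characteristic functions of $\Theta_*$. It shows that, given $\cF_\infty$, the rows of $\Theta_*-\Theta_\infty$ are centered Gaussian with covariance $P_\infty$. They therefore lie in the range of $P_\infty$.

{\bf (ii):} From $P_\infty\leq P_t$ we get $P_\infty^{1/2}P_t^{-1}P_\infty^{1/2}\leq I$, which gives the first claim. By (\ref{eq:LS}), its trace yields $\sum_{s<t}|P_\infty\varphi_s|^2\leq\tr P_\infty$.

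{\bf (iii):} By (i) and (ii), $r_t=(\Theta_*-\Theta_\infty)\varphi_t$ is square summable. Let $K$, $L$, $\Phi$ belong to $\Theta_\infty$. Since $K(\Theta_t)\to K$, we have
$$
x_{t+1}=(L+o(1))x_t+w_{t+1}+r_t.
$$
Lemma~\ref{lem:average} gives $\frac1T\sum_{t<T}x_tx_t^\top\to\Xi:=\sum_kL^k(L^k)^\top$. Hence $\cJ_T\to\tr((Q+K^\top RK)\Xi)$, which equals $\tr\Pi(\Theta_\infty)$ by (\ref{eq:riccati}). Moreover, (ii) implies $\tr(P_\infty\Phi\Xi\Phi^\top P_\infty)=0$, and $\Xi\geq I_n$.
\end{proof}

\begin{defi}
A set $\mathbb T\subset\N$ is \emph{thin} if $\sum_{t\in\mathbb T}1/t<\infty$.
\end{defi}

Finite unions and translates of thin sets are thin. We come to the convexity argument. It shows that a smooth function of $(\Theta_t,P_t)$ can only rarely make a step comparable to its own size, unless the step is much smaller than $1/t$.

\begin{prop}\label{prop:convex}
Let $F$ be a compactly supported $C^2$-function with values in a Euclidean space. Put $W_t=F(\Theta_t,P_t)$ and $\nu_t=\nu(\Theta_t,P_t,g_t)$, with $\nu$ as in Proposition~\ref{prop:coordinate}. Then, almost surely, the set
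$$
\bigl\{t\in\N:\nu_t>\delta\,(|W_t|+1/t)\bigr\}
$$
is thin for every $\delta>0$.
\end{prop}

\begin{proof}
Let $N_{t+1}=D_\Theta F(\Theta_t,P_t)[\xi_{t+1}g_t^\top]$. By (\ref{eq:recursion}) and Taylor's formula,
\begin{align}\label{eq:taylor}
|W_{t+1}-W_t-N_{t+1}|\leq C|g_t|^2(1+|\xi_{t+1}|^2).
\end{align}
We have $\E[N_{t+1}|\cF_t]=0$. By the equivalence of norms in finite dimensions, $\E[|N_{t+1}|\,|\cF_t]\geq c\nu_t$.

Let $h(r)=r-\log(1+r)$, which is increasing and convex on $[0,\infty)$, and for $\eps>0$ let
$$
f_\eps(W)=\eps\,h(|W|/\eps).
$$
This function is $C^2$ and $1$-Lipschitz, satisfies $0\leq f_\eps(W)\leq|W|$, and increases when $\eps$ decreases. With $r=|W|/\eps$, the eigenvalues of its Hessian are $h''(r)/\eps$ and $h'(r)/(r\eps)$. Both are at least $\eps/(\eps+|W|)^2$. Hence
\begin{align*}
f_\eps(W+N)-f_\eps(W)-\langle\nabla f_\eps(W),N\rangle
&\geq\eps\int_0^1\frac{(1-s)|N|^2}{(\eps+|W|+s|N|)^2}\,ds\\
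&=\eps\,h\Bigl(\frac{|N|}{\eps+|W|}\Bigr).
\end{align*}
We take $\eps=1/t$ and use (\ref{eq:taylor}) and Jensen's inequality to get
$$
\E\bigl[f_{1/(t+1)}(W_{t+1})\,\big|\,\cF_t\bigr]\geq f_{1/t}(W_t)+\frac1t\,h\Bigl(\frac{c\nu_t}{|W_t|+1/t}\Bigr)-C|g_t|^2.
$$
Taking expectations and summing over $t$, we obtain with (\ref{eq:budget}) that
$$
\E\sum_{t\geq1}\frac1t\,h\Bigl(\frac{c\nu_t}{|W_t|+1/t}\Bigr)\leq\sup|F|+C\tr P_0.
$$
So the series is almost surely finite, which implies the claim.
\end{proof}

Finally, we need that the states explore all directions on a set of times that is not thin. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$.

\begin{lemma}\label{lem:blocks}
Almost surely on $\{\Theta_\infty\in\cS\}$, there is $k\in\N$ such that the set of $t\in\N$ with
\begin{align}\label{eq:block}
|x_t|\leq k\text{ \ and \ }|x_{t+j}-e_j|\leq\frac1{2\sqrt n}\text{ \ for }j=1,\dots,n
\end{align}
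is not thin.
\end{lemma}

\begin{proof}
For $k\in\N$ let $\mathbb T_0=\{t\in\N:|x_t|\leq k\}$ and, for $j=1,\dots,n$,
$$
\mathbb T_j=\Bigl\{t\in\N:t-1\in\mathbb T_{j-1},\ |x_t-e_j|\leq\frac1{2\sqrt n}\Bigr\}.
$$
The partial sums of $\sum_t\frac1t\bigl(\1_{\{t\in\mathbb T_j\}}-\P(t\in\mathbb T_j|\cF_{t-1})\bigr)$ form an $L^2$-bounded martingale. So, almost surely, these series converge for all $k$ and all $j\ge1$.

Now fix an outcome with $\Theta_\infty\in\cS$. By Lemma~\ref{lem:closedloop} (iii), $\mathbb T_0$ has positive lower density for large $k$ and is then not thin. The estimates and the gains are bounded. Hence the mean $\Theta_{t-1}\varphi_{t-1}$ and the variance $\rho_{t-1}^2\geq1$ of the conditional law of $x_t$ are bounded over all $t$ with $t-1\in\mathbb T_{j-1}$. For these $t$ the probability $\P(t\in\mathbb T_j|\cF_{t-1})$ is thus bounded away from zero. By induction, $\mathbb T_n$ is not thin.
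\end{proof}

\section{The limit of the least squares estimates}\label{sec:limit}

In this section we show that $\Theta_\infty$ avoids the pairs that are not regular. We begin with the rank. The argument is a discrete version of the one showing that Wishart processes stay invertible, cf.\ \cite{Bru91}.

\begin{lemma}\label{lem:rank}
Let $H_t\in\R^{n\times k}$ be formed by $k<n$ fixed columns of $\Theta_t$. If $H_0$ is injective, then $\lim_tH_t$ is almost surely injective.
\end{lemma}

\begin{proof}
By (\ref{eq:recursion}), $H_{t+1}=H_t+\xi_{t+1}h_t^\top$ with $h_t$ being $\cF_t$-measurable. Let $Y_t=\log\det(H_t^\top H_t)$ and suppose that $H_t$ is injective. After an $\cF_t$-measurable orthogonal change of coordinates in $\R^k$, only the last column changes, namely by $|h_t|\xi_{t+1}$.

The Gram determinant is that of the first $k-1$ columns times $|y|^2$, where $y$ is the component of the last column orthogonal to the others. This component lives in a space of dimension $n-k+1\geq2$, where $\log|y|$ is subharmonic, and it receives a rotation invariant increment. Hence $\E[Y_{t+1}|\cF_t]\geq Y_t$.

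Since $Y_t\leq|H_t|^2$ and $(H_t)$ is bounded in $L^2$, induction shows that $(Y_t)$ is an integrable submartingale with $\sup_t\E[Y_t^+]<\infty$. It has a finite limit almost surely.
\end{proof}

The next proposition says that the part of the plant which is learned is in general position. This needs a proof, because the subspace $\ker P_\infty$ depends on the data.

\begin{prop}\label{prop:generic}
Let $d=\dim\ker P_\infty$. Almost surely, the following holds.
\begin{enumerate}
\item[(i)] If $d>n$, then $\Theta_\infty$ is controllable.
\item[(ii)] If $d=n$, then $\Theta_\infty-\lambda X$ has rank $n$ for all $|\lambda|=1$.
\item[(iii)] If $d\leq n$, then $\Theta_\infty$ is injective on $\ker P_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We fix a value $d\geq1$, the case $d=0$ being trivial.

1) \emph{An adapted basis.} Let the columns of $U_t\in\R^{(n+m)\times d}$ be orthogonal eigenvectors for the $d$ smallest eigenvalues of $P_t$, chosen measurably and scaled such that $U_t^\top P_tU_t=I_d$. Given $\cF_t$, the matrix $\Theta_*U_t-\Theta_tU_t$ has independent standard Gaussian entries.

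On $\{\dim\ker P_\infty=d\}$ the remaining eigenvalues of $P_t$ have positive limits. So $P_t^{-1}-U_tU_t^\top$ converges to the pseudoinverse $P_\infty^+$. For $v$ in the range of $P_\infty$, Lemma~\ref{lem:closedloop} (ii) gives $v^\top P_t^{-1}v\leq v^\top P_\infty^+v$, and hence
$$
|U_t^\top v|^2\leq v^\top P_\infty^+v-v^\top(P_t^{-1}-U_tU_t^\top)v\to0.
$$
With $\pi$ the orthogonal projection onto $\ker P_\infty$, this means that $U_t-\pi U_t\to0$. By Lemma~\ref{lem:closedloop} (i),
\begin{align}\label{eq:close}
\Theta_*U_t=\Theta_\infty\pi U_t+o(1)=\Theta_\infty U_t+o(1).
\end{align}

2) \emph{The exceptional sets.} For $y\in\R^{n\times d}$ we define $\cB_y\subset\R^{n\times d}$ in the three cases as the set of all $Y$ with
\begin{enumerate}
\item[(i)] $\rank(Y-\lambda y)<n$ for some $\lambda\in\C$,
\item[(ii)] $\det(Y-\lambda y)=0$ for some $|\lambda|=1$,
\item[(iii)] $\rank Y<d$.
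\end{enumerate}
These are semialgebraic families, and we check that each $\cB_y$ has empty interior.

In case (i), the complex triples $([q],\lambda,Y)$ with $q^\top(Y-\lambda y)=0$, where $[q]$ is a line in $\C^n$, form a variety of dimension $(n-1)+1+(nd-d)<nd$. So $\cB_y$ lies in a proper algebraic subset. In case (ii), let $Y$ be invertible. Then $\mu\mapsto\det(Y-\mu y)$ has finitely many zeros, so $sY\in\cB_y$ for only finitely many $s>0$. Case (iii) is clear.

3) \emph{Conclusion.} If (i) or (ii) fails, then $\Theta_\infty U_t\in\cB_{XU_t}$ for all $t$. If (iii) fails, then $\Theta_\infty\pi U_t\in\cB_{XU_t}$ for all $t$. In either case (\ref{eq:close}) yields $\dist(\Theta_*U_t,\cB_{XU_t})\to0$. On the other hand, Lemma~\ref{lem:tube}, applied conditionally on $\cF_t$, shows that
$$
\lim_{\delta\downarrow0}\ \sup_t\ \P\bigl(\dist(\Theta_*U_t,\cB_{XU_t})\leq\delta\bigr)=0.
$$
By Fatou's lemma, failure has probability zero.
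\end{proof}

\begin{prop}\label{prop:stab}
If $\ell=1$, then $\Theta_\infty\in\cS$ almost surely.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:generic} we may assume that $d\leq n$ and that $\Theta_\infty$ is injective on $\ker P_\infty$. On this space it agrees with $\Theta_*$. In this proof constants depend on the outcome.

1) \emph{The growth is at most exponential.} Let $\psi_t$ be the orthogonal projection of $\varphi_t$ onto $\ker P_\infty$. By Lemma~\ref{lem:closedloop} (ii), $\varphi_t-\psi_t\to0$, so that
$$
X\psi_{t+1}=\Theta_*\psi_t+w_{t+1}+o(1).
$$
Almost surely $|w_t|=\cO(t)$. Applying a left inverse of $\Theta_*|_{\ker P_\infty}$ gives $\psi_t=T\psi_{t+1}+\cO(t)$ for a linear map $T$ of $\ker P_\infty$ into itself. Split this space into invariant subspaces on which $T$ is invertible and nilpotent, respectively. The first component of $\psi_t$ grows at most exponentially, and the second is $\cO(t)$. Hence $|\varphi_t|\leq C^{t+1}$ and
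$$
\prod_{s<t}\rho_s^2=\frac{\det P_0}{\det P_t}\leq C^t.
$$
As $\rho_s\geq1$, the set $\{t:\rho_t>C'\}$ has upper density at most $1/4$ for large $C'$.

2) \emph{Approach to the manifold.} The matrix $Y_t=P_t\Phi(\Theta_{t-1})$ is $\cF_{t-1}$-measurable, and $Y_tx_t=\rho_tg_t$. This is where we use $\ell=1$. Given $\cF_{t-1}$, the component of $x_t$ along a top singular vector of $Y_t$ is Gaussian with variance at least one. Therefore
$$
\P\bigl(|Y_tx_t|<\tfrac14\|Y_t\|\,\big|\,\cF_{t-1}\bigr)\leq\tfrac14.
$$
By the strong law for bounded martingale differences, the times at which this event occurs almost surely have upper density at most $1/4$. With step 1 we find infinitely many $t$ with $\|Y_t\|\leq4C'|g_t|$. Along these times $Y_t\to0$, by (\ref{eq:budget}).

3) \emph{The gains have a finite limit point.} Write $\Phi(\Theta_{t-1})=O_tS_t$, where $O_t$ has orthonormal columns and $S_t=(\Phi(\Theta_{t-1})^\top\Phi(\Theta_{t-1}))^{1/2}\geq I_n$. Pass to a subsequence of the times from step 2 along which $O_t\to O$. Since $P_tO_t=Y_tS_t^{-1}\to0$, we have $P_\infty O=0$. Hence $d=n$, and $\Theta_\infty O$ is invertible.

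The matrix $\Theta_{t-1}O_tS_t$ is the closed loop of $\Theta_{t-1}$ under its own gain, so it has spectral radius less than one. In particular $|\det(\Theta_{t-1}O_t)|\det S_t\leq1$. Thus $\det S_t$ is bounded along the subsequence, and so is $S_t$, because $S_t\geq I_n$. Consequently the gains have a limit point $\bar K$, and $A_\infty+B_\infty\bar K$ has spectral radius at most one.

4) \emph{Conclusion.} If $\Theta_\infty-\lambda X$ has rank less than $n$, then $\lambda$ is an eigenvalue of $A_\infty+B_\infty\bar K$, so that $|\lambda|\leq1$. Proposition~\ref{prop:generic} (ii) excludes $|\lambda|=1$.
\end{proof}

\section{The proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Statement (2) is Proposition~\ref{prop:stab}, and (4) is part of Lemma~\ref{lem:closedloop}. In (3) we have $A_0\neq0$, because $\Theta_0$ is controllable and $n>m$. So (3) follows from Lemma~\ref{lem:rank}, applied to $B_t$ and to a column of $A_t$ that is nonzero at time $0$.

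It remains to prove (1). By Lemma~\ref{lem:closedloop} (i), it suffices to show that, for $n\geq2$, the event that $\Theta_\infty$ is regular and $P_\infty\neq0$ has probability zero.

1) \emph{Localisation.} On this event $P_\infty^{uu}\neq0$. Otherwise the last $m$ rows and columns of the positive semidefinite matrix $P_\infty$ would vanish, and $P_\infty\Phi(\Theta_\infty)=0$ would give $P_\infty=0$. Countably many of the balls in Proposition~\ref{prop:coordinate} cover all pairs $(\bar\Theta,\bar P)$ considered there. It thus suffices to show, for one such ball $\cU$ with its maps $\Lambda$ and $F$, that the event $\{(\Theta_\infty,P_\infty)\in\cU\}$ is null.

Suppose it is not. We fix an outcome in this event for which the conclusions of Lemma~\ref{lem:closedloop}, Proposition~\ref{prop:convex} and Lemma~\ref{lem:blocks} hold. For large $t$ we have $(\Theta_t,P_t)\in\cU$, and we write $\Phi_t$, $Z_t$, $\Lambda_t$ and $W_t=\Lambda_tZ_t$ for the values at this point. Below, constants may depend on the outcome, but not on $t$ or on the parameter $\delta$.

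2) \emph{A lower bound for $W_t$.} Let $V_t$ be the upper left $n\times n$ block of $P_t^{-1}$. For $x\in\R^n$,
$$
x^\top\Phi_t^\top P_t\Phi_tx=\max_{v\in\R^{n+m}}\bigl(2v^\top\Phi_tx-v^\top P_t^{-1}v\bigr)\geq\max_{y\in\R^n}\bigl(2y^\top x-y^\top V_ty\bigr)=x^\top V_t^{-1}x.
$$
Lemma~\ref{lem:closedloop} (iii) gives $\|V_t\|=\cO(t)$. So by (\ref{eq:floor}), for all large $t$,
\begin{align}\label{eq:lower}
|W_t|\geq c/t.
\end{align}

3) \emph{Choice of a block of times.} Let $\delta\in(0,1)$. By (\ref{eq:budget}) the set $\{t:|g_t|^2>\delta/t\}$ is thin. Together with Proposition~\ref{prop:convex} and Lemma~\ref{lem:blocks}, this provides arbitrarily large $t$ that satisfy (\ref{eq:block}) and
\begin{align}\label{eq:quiet}
|g_{t+j}|^2\leq\frac\delta t,\qquad\nu_{t+j}\leq\delta\Bigl(|W_{t+j}|+\frac1t\Bigr)\qquad(j=0,\dots,n).
\end{align}
We fix such a $t$ and put $\gamma=\sqrt{\delta/t}$ and $\mu=|W_t|+1/t$, so that $\gamma^2\leq\delta\mu$. By (\ref{eq:block}), the quantities $\rho_{t+j}$ and $\xi_{t+j}$ are $\cO(1)$ for $j=1,\dots,n$. Moreover, the matrix with columns $x_{t+1},\dots,x_{t+n}$ is within distance $1/2$ of $I_n$. Hence every linear map $H$ on $\R^n$ satisfies
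\begin{align}\label{eq:span}
|H|\leq C\max_{j=1,\dots,n}|Hx_{t+j}|.
\end{align}

4) \emph{Analysis of $Z$ on the block.} By (\ref{eq:recursion}) and (\ref{eq:quiet}), on the block $\{t,\dots,t+n\}$ the estimate varies by $\cO(\gamma)$ and $P$ varies by $\cO(\gamma^2)$. So $Z$ and $\Lambda$ vary by $\cO(\gamma)$. For $j=1,\dots,n$,
\begin{align}\label{eq:gain}
\rho_{t+j}\,g_{t+j}=P_{t+j}\Phi_{t+j-\ell}\,x_{t+j}=Z_{t+j-\ell}\,x_{t+j}+\cO(\gamma^2).
\end{align}
It follows that $Z_tx_{t+j}=\cO(\gamma)$. By (\ref{eq:span}), $Z=\cO(\gamma)$ on the whole block.

5) \emph{Analysis of $W$ on the block.} From (\ref{eq:taylor}) and (\ref{eq:quiet}) we get, by induction over $j=0,\dots,n$,
$$
W_{t+j}=W_t+\cO(\delta\mu)\text{ \ and \ }\nu_{t+j}=\cO(\delta\mu).
$$
With (\ref{eq:noise}) and step 4 this gives $\Lambda_{t+j}g_{t+j}=\cO(\delta\mu+\gamma^2)=\cO(\delta\mu)$. Applying $\Lambda_{t+j-\ell}$ to (\ref{eq:gain}) now yields, for $j=1,\dots,n$,
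$$
W_{t+j-\ell}\,x_{t+j}=\rho_{t+j}\,\Lambda_{t+j}g_{t+j}+\cO(\gamma^2)=\cO(\delta\mu).
$$
Hence $W_tx_{t+j}=\cO(\delta\mu)$.

6) \emph{Synthesis.} By (\ref{eq:span}), step 5 and (\ref{eq:lower}),
$$
0<|W_t|\leq C\delta\,\bigl(|W_t|+1/t\bigr)\leq C'\delta\,|W_t|.
$$
As $C'$ does not depend on $\delta$, this is a contradiction for small $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By (2) and (3) of Theorem~\ref{thm:general}, the limit $\Theta_\infty$ is almost surely regular. Since $n>m\geq1$, statement (1) gives $\Theta_\infty=\Theta_*$. The gains converge because $K$ is continuous on $\cS$, and the cost converges by (4).
\end{proof}

\section{Appendix}\label{sec:appendix}

\subsection{Gaussian measure near semialgebraic sets}

\begin{lemma}\label{lem:tube}
Let $\cB\subset\R^k\times\R^p$ be semialgebraic and suppose that each section $\cB_y\subset\R^p$, $y\in\R^k$, has empty interior. If $\zeta$ is standard Gaussian in $\R^p$, then
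$$
\lim_{\delta\downarrow0}\ \sup_{y\in\R^k,\,z\in\R^p}\P\bigl(\dist(z+\zeta,\cB_y)\leq\delta\bigr)=0.
$$
\end{lemma}

\begin{proof}
The set $\cB$ is described by the signs of finitely many polynomials. Fix $y$ and form the product of those that do not vanish identically on $\{y\}\times\R^p$. Away from the zeros of this product all signs are locally constant. As $\cB_y$ has empty interior, the product therefore vanishes on $\cB_y$. So $\cB_y-z$ lies in the zero set of a polynomial $q$ whose coefficient vector has norm one and whose degree is at most a number $D$ depending only on $\cB$.

For $\delta\leq1$, the event in question implies $|q(\zeta)|\leq C\delta(1+|\zeta|)^D$. Suppose that its probability does not tend to zero uniformly. Then there are $\delta_i\to0$ and polynomials $q_i$ as above for which the probability of the last inequality stays away from zero. By compactness we may assume that $q_i\to q\neq0$. But $q(\zeta)\neq0$ almost surely, which contradicts dominated convergence.
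\end{proof}

\subsection{Averages of stable recursions}

\begin{lemma}\label{lem:average}
Let $(w_t)$ be independent standard Gaussian vectors in $\R^n$. Outside a single null set the following is true. Whenever $L$ has spectral radius less than one, $\Delta_t\to0$, $\sum_t|r_t|^2<\infty$ and
$$
x_{t+1}=(L+\Delta_t)x_t+w_{t+1}+r_t,
$$
one has $\frac1T\sum_{t<T}x_tx_t^\top\to\sum_{k\geq0}L^k(L^k)^\top$.
\end{lemma}

\begin{proof}
Put $w_t=0$ for $t\leq0$. By the strong law of large numbers, almost surely,
$$
\frac1T\sum_{t<T}w_{t-i}w_{t-j}^\top\to\1_{\{i=j\}}I_n\quad\text{for all }i,j\geq0,
$$
and these averages are bounded by $\sup_T\frac1T\sum_{t<T}|w_t|^2<\infty$. By dominated convergence, the claimed limit holds for $x_t^\circ=\sum_kL^kw_{t-k}$, simultaneously for all $L$.

The difference $y_t=x_t-x_t^\circ$ satisfies $y_{t+1}=(L+\Delta_t)y_t+\Delta_tx_t^\circ+r_t$. In a suitable norm, the matrices $L+\Delta_t$ are uniform contractions for large $t$. Hence
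$$
\sum_{t<T}|y_t|^2\leq C+C\sum_{t<T}\bigl(|\Delta_tx_t^\circ|^2+|r_t|^2\bigr)=o(T),
$$
and the Cauchy-Schwarz inequality completes the proof.
\end{proof}

\end{document}
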